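\documentclass{JHEP3}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mpl}{m_{\rm Pl}}
\newcommand{\Ve}{V_{\rm eff}}
\newcommand{\beff}{\beta_{\rm eff}}

\title{The Range of Screened Modified Gravity with Many Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Screening restricts the cosmological mass of a single chameleon-like scalar to $m_0\gtrsim 10^3H_0$. The corresponding question for several scalars was left open in 2012. I derive a bound on the mass matrix which holds for any number of fields, for curved field spaces and for bodies of any shape, without the thin shell approximation. For convex models it follows from the screening of one body today, and explicit examples show that it is optimal up to a factor which tends to one for strong screening. For general models it follows when a body stays screened over cosmic time. The bound contains a new term controlled by the lightest field. This term can invalidate the single field result, but a Mpc range is recovered when screening has solar system strength and all the fields track their minimum. I also bound the evolution of the conformal factor and the non-linear force in large overdensities, including cases without tracking.}

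\begin{document}

\section{Introduction}

A light scalar coupled to matter with gravitational strength must be hidden from local experiments. Chameleons\cite{KW}, dilatons\cite{dil} and symmetrons\cite{sym} achieve this at a price: their cosmological range cannot exceed a few Mpc\cite{BDL,WHK,lectures}. In this paper I determine what becomes of this restriction with an arbitrary number of fields. Large curvature $f(R)$ gravity\cite{HS} will serve as a check along the way. Matter is taken to be non-relativistic and universally coupled, gravity is weak, and the scalars are quasi-static around bound objects. Within this standard framework the scalar equations are treated fully non-linearly. Vainshtein and K-mouflage screening, which need higher derivative interactions, are left aside.

\section{Motivation}

For one field with a constant coupling, the tomographic argument of \cite{BDL,BDLW}, reviewed in \cite{lectures}, turns the thin shell condition for the Milky Way into
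\be
\frac92\,\Omega_{m0}H_0^2\int_{a_G}^1\frac{da}{a^4m^2(a)}\le\Phi_G ,
\label{old}
\ee
where $\Phi_G\sim10^{-6}$ is the depth of the galactic potential and $a_G$ is the scale factor at which the cosmological density was galactic. This gives $m_0\gtrsim10^3H_0$. Wang, Hui and Khoury\cite{WHK} reached the same bound by another route, and showed that the conformal factor varies too little to cause the cosmic acceleration. They assumed one field tracking the minimum of its effective potential, and left three questions open. Does the result on acceleration extend to several fields? What replaces the mass bound when there is a mass matrix with very different eigenvalues? Can a field which does not track make large excursions while the Galaxy is screened?

These questions have become more pressing. The single field relation is still the one used in current work\cite{Brax25,DF26}, and multi-field models are being developed in order to get around single field obstructions\cite{BO,BBQ,BBDS}. To my knowledge no general multi-field bound has been given.

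We will find that (\ref{old}) is replaced by
\be
\int_{\rho_0}^{\rho_1}\frac{d\rho}{\mpl^2}\left[\Big(1-\frac{\rho-\rho_0}{\rho_B}\Big)\sum_i\frac{\beta_i^2}{m_i^2}-q\Big(\sum_i\frac{\beta_i^2}{m_i^4}\Big)^{1/2}\right]\le b .
\label{main}
\ee
Here $m_i$ and $\beta_i$ are the masses and couplings of the eigenmodes at the cosmological density $\rho$, which runs from its present value $\rho_0$ to an earlier value $\rho_1$. The screened body has mean overdensity $\rho_B$ and effective coupling at most $q$. The constant $b$, given in (\ref{b1}) and (\ref{b2}), is of order $\Phi_G$. Sections \ref{sec:st} to \ref{sec:tomo} contain the proof and section \ref{sec:models} a converse. The other two questions are taken up in sections \ref{sec:tomo} and \ref{sec:cosmo}.

\section{Multi-Field Scalar-Tensor Theories}\label{sec:st}

We consider $N$ fields with the Einstein frame action
\be
S=\int d^4x\sqrt{-g}\Big(\frac{\mpl^2}{2}R-\frac12G_{ab}(\phi)\,\partial_\mu\phi^a\partial^\mu\phi^b-V(\phi)\Big)+S_m(\psi,A^2(\phi)g_{\mu\nu}),
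\ee
where $G_{ab}$ is positive definite. From now on $\partial$ is the gradient in field space and $\nabla$ the spatial gradient. Field indices are contracted with $G_{ab}$. In the presence of a conserved matter density $\rho$, static fields obey
\be
\nabla^2\phi^a+\Gamma^a_{bc}\nabla\phi^b\cdot\nabla\phi^c=\partial^a\Ve,\qquad \Ve(\phi,\rho)=V(\phi)+\rho A(\phi).
\label{KG}
\ee
For any function $h$ on field space, the chain rule then gives
\be
\nabla^2h(\phi(x))=h_{;ab}\,\nabla\phi^a\cdot\nabla\phi^b+\partial h\cdot\partial\Ve .
\label{chain}
\ee

Let $\phi_0$ be an absolute minimum of $\Ve(\cdot,\rho_0)$ and normalise $A(\phi_0)=1$. The coupling is the vector $\beta=\mpl\,\partial A$, and $\beta_0$ is its norm at $\phi_0$. We will use the three functions
\be
\chi(\phi)=1-A(\phi),\qquad U(\phi)=\Ve(\phi,\rho_0)-\Ve(\phi_0,\rho_0)\ge0,\qquad D(\phi)=d(\phi,\phi_0),
\ee
where $d$ is the geodesic distance. With $\delta\rho=\rho-\rho_0$ we have
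\be
\Ve(\phi,\rho)-\Ve(\phi_0,\rho)=U(\phi)-\delta\rho\,\chi(\phi).
\label{split}
\ee

We say that the fields track when the background follows a continuous branch of minima $\bar\phi(\rho)$ ending at $\phi_0$. The eigenvalues $m_i^2$ of the Hessian of $\Ve$ are taken to be positive on this branch, except possibly at finitely many densities such as that of the symmetron transition. In an orthonormal eigenbasis, differentiating $\partial\Ve=0$ shows that $d\bar\phi/d\rho$ has components $-\beta_i/(\mpl m_i^2)$. Using also $dV=-\rho\,dA$ along the branch, we obtain
\be
\frac{d\chi}{d\rho}=\frac1{\mpl^2}\sum_i\frac{\beta_i^2}{m_i^2},\qquad
\frac{dU}{d\rho}=(\rho-\rho_0)\frac{d\chi}{d\rho},\qquad
\frac{d\ell}{d\rho}=\frac1{\mpl}\Big(\sum_i\frac{\beta_i^2}{m_i^4}\Big)^{1/2},
\label{tomo}
\ee
where $\ell$ is the arc length. Notice that $A$ and $V$ are automatically monotonic along the branch. This property was proposed in \cite{WHK} as an extra hypothesis for the multi-field case.

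An overdensity will mean a bounded, piecewise smooth $\delta\rho\ge0$ of compact support, with $\phi\to\phi_0$ at infinity. As in \cite{WHK,lectures}, the Galaxy is modelled in this way. The depth $\Phi\ge0$ of the Newtonian potential and the Newtonian binding energy $W$ satisfy
\be
\nabla^2\Phi=-\frac{\delta\rho}{2\mpl^2},\qquad W=\frac12\int\delta\rho\,\Phi=\mpl^2\int|\nabla\Phi|^2 .
\ee
The energy of the scalars is
\be
E=K+P-\int\delta\rho\,\chi,\qquad K=\frac12\int|\nabla\phi|^2,\qquad P=\int U .
\label{energy}
\ee
Since $|\nabla D|\le|\nabla\phi|$, an integration by parts and the Cauchy-Schwarz inequality give
\be
\int\delta\rho\,D=2\mpl^2\int\nabla\Phi\cdot\nabla D\le2\mpl\sqrt{2KW}.
\label{CS}
\ee

\section{Gravitational Tests}

\subsection{Screened bodies}

A body is a bounded region $B$ with smooth boundary, of any shape and with any density profile $\delta\rho\ge0$. We define
\be
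M=\int_B\delta\rho,\qquad\rho_B=\frac{M}{{\rm Vol}(B)},\qquad\beff=\frac{\mpl}{M}\oint_{\partial B}|\nabla_n\phi|\,dS ,
\label{beff}
\ee
where $\nabla_n$ is the normal derivative. The body is screened to the level $q$ when $\beff\le q$. The region $B$ may include space around the object, for instance a ball of radius 1 AU around the Sun.

For a spherical object with the exterior field $\phi_\infty-QM/(4\pi\mpl r)$, we have $\beff=|Q|$. Two copies of the object then attract with an extra force $2\beff^2$ times the Newtonian one. Motivated by the Cassini measurement\cite{Cassini}, I will use $q^2=10^{-5}$ in numerical estimates, as in \cite{lectures}.\footnote{With several fields an experiment constrains the scalar product of two charge vectors, so $\beff\le q$ is a definition of screening rather than a direct measurement. Orthogonality alone can hide at most $N$ bodies. Indeed $N+1$ charges obey a relation $\sum_jc_jQ_j=0$. If $|Q_i\cdot Q_j|\le\eta$ for $i\ne j$, multiplying by the $Q_i$ with the largest $|c_i|$ gives $|Q_i|^2\le N\eta$.}

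\subsection{Convex models}\label{sec:convex}

Let $B$ lie inside the Galaxy. Let $\Phi_G$ be the maximum over $B$ of the total potential $\Phi$, due to the Galaxy and the body together. Convexity will always mean convexity along geodesics. We call the model convex when the following conditions hold.
\begin{itemize}
\item[(C1)] The field space is an open convex subset of a complete, simply connected manifold of non-positive curvature, for instance flat or hyperbolic space.
\item[(C2)] $A$ is convex, and $\Ve(\cdot,\rho)$ is convex at the densities found in $B$.
\item[(C3)] $\partial D\cdot\partial U\ge0$ at the field values $\phi\ne\phi_0$ taken by the galactic solution, i.e. no potential barrier is crossed.
\end{itemize}
Condition (C3) is automatic when $U$ is convex. Inverse power law chameleons, dilatons and large curvature $f(R)$ models have convex $V$ and $A$, so they belong to this class. So does the symmetron, when the Galaxy lies in one domain and the density in $B$ is above the transition density. Condition (C1) implies that the distance to a point is convex and smooth away from that point, and that its square is smooth and convex everywhere. Inserting such functions in (\ref{chain}) is a standard device in the theory of harmonic maps\cite{Jost}.

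Let us first bound the displacement of the fields in the Galaxy. Along a unit speed geodesic leaving $\phi_0$, the derivative of $A$ is initially at least $-\beta_0/\mpl$ and cannot decrease. Hence $\partial D\cdot\partial A\ge-\beta_0/\mpl$ and $\chi\le\beta_0D/\mpl$. Taking $h=D$ in (\ref{chain}) and using (C3), we find that wherever $\phi\ne\phi_0$
\be
\nabla^2D\ge-\frac{\beta_0}{\mpl}\delta\rho=\nabla^2(2\beta_0\mpl\Phi).
\ee
The function $D-2\beta_0\mpl\Phi$ is therefore subharmonic wherever it is positive, and it vanishes at infinity. By the maximum principle it is nowhere positive, so
\be
D(\phi(x))\le2\beta_0\mpl\Phi(x),\qquad\chi(\phi(x))\le2\beta_0^2\Phi(x).
\label{apriori}
\ee

We now use the screening of the body. Pick any point $p$ of field space and take $h=\frac12d(\cdot,p)^2$. The vector $-\partial h$ is the initial velocity of the geodesic which goes from $\phi$ to $p$ in unit time. A convex function lies above its tangent, so (\ref{chain}), (\ref{split}) and (C2) give inside $B$
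\be
\nabla^2h\ge\Ve(\phi,\rho)-\Ve(p,\rho)=U(\phi)-U(p)+\delta\rho\,\big(\chi(p)-\chi(\phi)\big).
\ee
Integrate this over $B$. On the right we drop $U(\phi)\ge0$. The left hand side becomes a flux, and
\be
\nabla_nh\le d(\phi,p)\,|\nabla_n\phi|\le\big(D(p)+2\beta_0\mpl\Phi_G\big)|\nabla_n\phi| .
\ee
Dividing by $M$ and using $\beff\le q$ yields
\be
\chi(p)-\frac{U(p)}{\rho_B}\le\max_B\chi+2q\beta_0\Phi_G+q\,\frac{D(p)}{\mpl}.
\label{inter}
\ee
Together with (\ref{apriori}), this proves the following statement. {\it In a convex model, if one body in the Galaxy is screened to the level $q$ today, then at every point $p$ of field space}
\be
\chi(p)-\frac{U(p)}{\rho_B}\le b+q\,\frac{D(p)}{\mpl},
\label{star}
\ee
{\it where}
\be
b=2\beta_0(\beta_0+q)\Phi_G .
\label{b1}
\ee
We have not assumed that the Galaxy itself is screened, or that the fields reach a minimum inside the body.

\subsection{General models}\label{sec:general}

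Without convexity, one solution carries no information about distant field values. We will instead ask that screening persists, with no restriction on $G_{ab}$, $V$ or $A$.
\begin{itemize}
\item[(P)] A body of fixed density profile, typically a galaxy with its halo, is immersed in the background between a time $t_1$ and the present time $t_0$. This means that $\phi=\bar\phi(t)$ on $\partial B$. The field in $B$ is the static solution of least energy, and it is differentiable in $t$ apart from finitely many jumps between solutions of equal energy. At all these times $\beff\le q$.
\end{itemize}
The idea is that the scalar charge of a body is the derivative of its energy with respect to the ambient field, a fact familiar from compact stars\cite{Eardley,DEF}. Let $E(t)$ be the energy (\ref{energy}) restricted to $B$, with $\delta\rho=\rho-\rho_0$ at all times. When we differentiate it, the bulk term vanishes by (\ref{KG}) and leaves
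\be
\frac{dE}{dt}=\oint_{\partial B}\dot{\bar\phi}\cdot\nabla_n\phi\,dS,\qquad\hbox{so that}\qquad|E(t_0)-E(t_1)|\le qM\frac{\ell}{\mpl},
\label{work}
\ee
where $\ell$ is the length of the background trajectory.

At $t_1$ the uniform field $\phi_1=\bar\phi(t_1)$ is an admissible configuration, hence
\be
\frac{E(t_1)}{M}\le\frac{U(\phi_1)}{\rho_B}-\chi(\phi_1).
\ee
At $t_0$ there are two lower bounds. Let $\chi_G$ be an upper bound on the depth $A(\bar\phi)-A(\phi(x))$ of the fifth force potential in $B$. The screening criterion of \cite{WHK} is $\chi_G\lesssim\Phi_G$. As $K,P\ge0$, we have $E(t_0)\ge-\chi_GM$.

Alternatively, let $\beta_M$ be the supremum of $|\beta|$ where $A\le1$, so that $\chi\le\beta_MD/\mpl$. Extend the field by $\phi_0$ outside $B$ and let $\Phi_G$ be the maximal depth of the Newtonian potential of the body. Then (\ref{CS}) gives
\be
E(t_0)\ge K-2\beta_M\sqrt{2KW}\ge-2\beta_M^2W\ge-\beta_M^2\Phi_GM .
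\ee
We conclude that {\it in any model satisfying (P)}
\be
\chi(\phi_1)-\frac{U(\phi_1)}{\rho_B}\le b+q\,\frac{\ell}{\mpl},
\label{star2}
\ee
{\it where now}
\be
b=\min(\chi_G,\beta_M^2\Phi_G).
\label{b2}
\ee

\section{Multi-Field Tomography}\label{sec:tomo}

Suppose that the fields track and put $\phi_1=\bar\phi(\rho_1)$. Since $D(\phi_1)\le\ell$, the convex result (\ref{star}) also implies (\ref{star2}). Each field dependent term of (\ref{star2}) is an integral over the spectrum by (\ref{tomo}), and substituting gives (\ref{main}). {\it The bound (\ref{main}) therefore holds in every tracking model which is convex and screens one body today, with $b$ given by (\ref{b1}). It also holds in every tracking model satisfying (P), with $b$ given by (\ref{b2}).}

To extract a range, write $\langle\cdot\rangle$ for the uniform average over $\rho_0\le\rho\le\rho_1$ and define
\be
L^2=\Big\langle\sum_i\frac{\beta_i^2}{m_i^2}\Big\rangle,\qquad\frac1{\mu^2}=\Big\langle\frac1{\min_im_i^2}\Big\rangle,\qquad\theta=\frac{\rho_1-\rho_0}{\rho_B}<1 .
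\ee
The length $L$ controls the linear growth of structure. Indeed, for $A\approx1$ the fractional enhancement of gravity is
\be
\epsilon(k,a)=\sum_i\frac{2\beta_i^2}{1+m_i^2a^2/k^2},\qquad\hbox{so that}\qquad\langle a^2\epsilon\rangle\le2k^2L^2 .
\ee
By the Cauchy-Schwarz inequality, the average of the square root in (\ref{main}) is at most $L/\mu$. Hence $(1-\theta)L^2\le qL/\mu+b\,\mpl^2/(\rho_1-\rho_0)$, which implies
\be
L\le\sqrt{\frac{b\,\mpl^2}{(1-\theta)(\rho_1-\rho_0)}}+\frac{q}{(1-\theta)\mu}.
\label{range}
\ee
The number of fields does not appear. The first term is the familiar one, and the second is set by the lightest eigenvalue of the mass matrix.

For a convex model we may take the Sun as the body, so that $\theta$ is negligible. With $\rho_1=8\rho_0$, i.e. redshifts $z\le1$, together with $\Omega_{m0}=0.3$, $\Phi_G=10^{-6}$ and $q^2=10^{-5}$, we get
\be
H_0L\le5.7\times10^{-4}\sqrt{\beta_0(\beta_0+q)}+3.2\times10^{-3}\,\frac{H_0}{\mu}.
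\ee
The first term scales as $\Phi_G^{1/2}$ if a deeper potential is adopted. Adiabatic tracking requires masses well above $H$. For $\mu\ge10H_0$ and $\beta_0\le1$ we find
\be
L\le10^{-3}H_0^{-1}\approx3\,h^{-1}{\rm Mpc},\qquad0\le A(\phi_0)-A(\phi_1)=\frac{(\rho_1-\rho_0)L^2}{\mpl^2}<10^{-5}.
\ee
Both conclusions of \cite{WHK} thus extend to convex tracking models with any number of fields.

For one field with a constant coupling, the square root in (\ref{main}) is $\beta/m^2$, and the limit $q,\theta\to0$ gives the inequality (\ref{old}) with its coefficient. If the coupling varies and $A$ is strictly monotonic, the same limit of (\ref{inter}) and (\ref{apriori}) gives $|\phi_1-\phi_0|\le2\beta_0\mpl\Phi_G$. This is the thin shell criterion used as an input in \cite{lectures}.

In large curvature $f(R)$ gravity $\beta=1/\sqrt6$. For $\rho_0\ll\rho_1\ll\rho_B$ and to first order in $f_{R_0}$, we have $\chi=\beta\ell/\mpl=f_{R_0}/2$, and therefore
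\be
f_{R_0}\le\frac23\,\frac{\beta+q}{\beta-q}\,\Phi_G ,
\ee
in agreement with the estimate of \cite{HS}. For this particular model, galaxy data give the stronger limit $f_{R_0}\lesssim10^{-8}$\cite{DF20,Landim}, which I do not improve.

\section{Models}\label{sec:models}

We now show that (\ref{main}) is essentially the only restriction that screening places on a constant spectrum. Take constant $m_i>0$ and $\beta_i$, and a level $0<q<\beta_0$. Define the vector $v_i=(\rho_1-\rho_0)\beta_i/(\mpl m_i^2)$ and assume that $\beta\cdot v\ll\mpl$, so that $A$ stays close to one. For $\theta\to0$ the left hand side of (\ref{main}) is $I=(\beta\cdot v-q|v|)/\mpl$. Suppose that
\be
I<2\beta_0(\beta_0-q)\Phi_G .
\label{suff}
\ee
We will construct a screened convex model with this spectrum.

\subsection{A quartic wall}

Let $\hat v=v/|v|$ and set
\be
j=\beta-\min(q,\beta\cdot\hat v)\,\hat v,\qquad e=\frac{j}{|j|},\qquad\gamma=\beta\cdot e,\qquad\beta_T=\beta-\gamma e .
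\ee
As $|\beta_T|$ is the distance from $\beta$ to the line spanned by $j$, we have $|\beta_T|\le|\beta-j|\le q$. Moreover $j\cdot v=\mpl\max(I,0)$ and $\gamma|j|\ge\beta_0(\beta_0-q)$. By (\ref{suff}) we can therefore choose a number $w$ such that
\be
0\le e\cdot v<w<2\gamma\mpl\Phi_G .
\label{wall}
\ee
On a flat field space with $\phi_0=0$, consider the convex model\footnote{$A$ can be continued to a positive convex function outside the range of fields which occurs. This does not change the solutions below.}
\be
A=1+\frac{\beta\cdot\phi}{\mpl},\qquad V=V_0-\rho_0\frac{\beta\cdot\phi}{\mpl}+\frac12\sum_im_i^2\phi_i^2+\frac\lambda4(-e\cdot\phi-w)_+^4 ,
\ee
where $y_+=\max(y,0)$. For $\rho_0\le\rho\le\rho_1$ the minimum is $\bar\phi=-v\,(\rho-\rho_0)/(\rho_1-\rho_0)$. It never meets the quartic wall, by (\ref{wall}). The cosmological spectrum is thus the prescribed one for every $\lambda$.

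\subsection{The screened core}

Take a uniform spherical galaxy of radius $R$ and central potential $\Phi_G=\delta\rho R^2/4\mpl^2$. Define $0<r_s<R$ by $w=2\gamma\mpl\Phi_G(1-r_s^2/R^2)$. Let $\Phi_s$ be the potential of the shell $r_s<r<R$, which equals $\Phi_G(1-r_s^2/R^2)$ in the core $r\le r_s$. We introduce a comparison field of the usual shell type\cite{KW},
\be
\phi_*=-2\mpl(\beta_T\Phi+\gamma e\,\Phi_s),\qquad\nabla^2\phi_*=\frac{\beta\,\delta\rho}{\mpl}-\sigma e ,
\ee
where $\sigma=\gamma\delta\rho/\mpl$ in the core and $\sigma=0$ elsewhere. It satisfies $e\cdot\phi_*\ge-w$, with equality in the core, and $|\phi_*|\le c\equiv2\beta_0\mpl\Phi_G$. For this field, every centred ball in the core has $\beff=|\beta_T|$.

We must show that the true solution $\phi$ is close to $\phi_*$. This solution is the unique minimiser of the strictly convex energy $E$, and is therefore spherical. Let $E_*$ be the energy without the mass and wall terms. It is quadratic, and expanding around $\phi_*$ gives
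\be
E_*[\phi]-E_*[\phi_*]=\frac12\int|\nabla(\phi-\phi_*)|^2+\int\sigma\,(e\cdot\phi+w).
\ee
The mass terms are positive, and $\lambda y_+^4/4-\sigma y\ge-\frac34\sigma^{4/3}\lambda^{-1/3}$ for all $y$. Hence
\be
\frac12\int|\nabla(\phi-\phi_*)|^2\le E[\phi]-E_*[\phi_*]+\frac{3}{4\lambda^{1/3}}\int\sigma^{4/3}.
\label{close}
\ee
To bound $E[\phi]$, put $\kappa=\max_im_i$ and use the trial field equal to $\phi_*$ for $r<R$ and to $\phi_*e^{-\kappa(r-R)}$ outside. It does not enter the wall. Its exterior energy is at most $2\pi R|\phi_*(R)|^2(1+\kappa R)$, while the exterior part of $E_*[\phi_*]$ is $2\pi R|\phi_*(R)|^2$. Adding the interior mass term,
\be
E[\phi]-E_*[\phi_*]\le2\pi Rc^2\Big(\kappa R+\frac{\kappa^2R^2}{3}\Big).
\label{trial}
\ee
A centred ball of radius $r<R$ has $\beff=3\mpl|\phi'(r)|/(\delta\rho\,r)$. There is a radius in the core at which $|\phi'-\phi_*'|^2/r^2$ is at most $\frac{5}{4\pi r_s^5}\int|\nabla(\phi-\phi_*)|^2$. By (\ref{close}) and (\ref{trial}), the corresponding ball satisfies
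\be
(\beff-|\beta_T|)^2\le\frac{45}{4}\beta_0^2\Big(\frac{R}{r_s}\Big)^5\Big(\kappa R+\frac{\kappa^2R^2}{3}\Big)+{\cal O}(\lambda^{-1/3}).
\ee
The ratio $R/r_s$ is fixed. Taking $R$ small at fixed $\Phi_G$, and then $\lambda$ large, makes both the right hand side and $\theta$ as small as we wish.

{\it Every constant spectrum obeying (\ref{suff}) is therefore realised by a convex model in which a sufficiently dense galaxy of potential $\Phi_G$ contains a body screened to a level arbitrarily close to $q$ or better.} The necessary condition is $I\le2\beta_0(\beta_0+q)\Phi_G$. The two thresholds differ by the factor $(\beta_0-q)/(\beta_0+q)$, which is $0.985$ for $\beta_0=1/\sqrt6$ and $q^2=10^{-5}$.

\subsection{Two fields}

The term in $q$ cannot be dropped from (\ref{range}). Take a mode with mass $m_2$ and coupling $\beta_2>q$, and give it a partner with
\be
\beta_1=\frac q2,\qquad m_1=\frac{q}{2\beta_2}\,m_2 .
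\ee
Then $\sum_i\beta_i^2/m_i^2=2\beta_2^2/m_2^2=q\beta_1/m_1^2$, so $I\le0$ and (\ref{suff}) holds however small $\Phi_G$ is. For example, $q=0.1$ and $\beta_2=1$ allow $m_1=10H_0$ and $m_2=200H_0$ in the adiabatic approximation. A single field with the same coupling and screening level would need $m>10^3H_0$. Applying the single field bound to each eigenmode is therefore incorrect in general. The background can move mostly along a weakly coupled direction, while the wall screens the strongly coupled one.

\section{Cosmology}\label{sec:cosmo}

The bound (\ref{range}) loses its force when some field has a mass of order $H$, as a dark energy field would. Two restrictions survive in this case.

\subsection{Background}

Assume (P), $V\ge0$ and a spatially flat expanding Universe, but no tracking. Let $\phi_0$ now be the present background value, and let $\chi_G$ bound the depth of the fifth force potential at both $t_0$ and $t_1$. The relation (\ref{work}) still holds, since it used only the field equation in $B$.

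Let $\bar E(t)$ be the energy $\int_B(\frac12|\nabla\phi|^2+V+\rho A)$ divided by the total mass $\int_B\rho\ge M$. This energy differs from $E$ by a constant, so $\bar E$ changes by at most $q\ell/\mpl$. At both times
\be
A(\bar\phi)-\chi_G\le\bar E\le A(\bar\phi)+\frac{V(\bar\phi)}{\rho_B}.
\ee
The lower bound follows by dropping positive terms, and the upper one by comparison with the uniform field. The Friedmann equation gives $|\dot{\bar\phi}|\le\sqrt6\,\mpl H$ and $V\le3\mpl^2H^2$, and $H$ decreases with time. Hence $\ell\le\sqrt6\,\mpl\ln(1+z_1)$, where $z_1$ is the Einstein frame redshift at $t_1$, and
\be
|A(\phi_0)-A(\phi_1)|\le\chi_G+\frac{3\mpl^2H^2(t_1)}{\rho_B}+\sqrt6\,q\ln(1+z_1).
\label{noself}
\ee
Self-acceleration needs a change of order one in $A$ over a Hubble time\cite{WHK}. {\it It is therefore excluded, for any number of fields and without tracking or convexity, if a dense galaxy stays screened with $q\ll1$ and $\chi_G\ll1$.} Planckian field excursions remain possible, but they must leave $A$ almost unchanged.

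This applies to the axio-dilaton models of \cite{BBQ,BBDS}, whose static equations have the form (\ref{KG}). It does not forbid their screening mechanism. It limits how far the conformal factor can evolve while a given body stays screened.

\subsection{Large structures}

Let us return to convex models with one screened body. Since (\ref{star}) holds throughout field space, we can apply it inside any other overdensity today. Take one of mass $M_s$ and Newtonian binding energy $W$, with $\theta_s=\max\delta\rho/\rho_B<1$ and the scalars in their ground state.

Under the rescaling $\phi(x)\to\phi(x/s)$\cite{Derrick}, we have $K\to sK$ and $P\to s^3P$. Stationarity of (\ref{energy}) at $s=1$ gives $\int\delta\rho\,x\cdot\nabla A=K+3P$. The same integral for the Newtonian potential equals $W$. The ratio of the scalar and gravitational forces in the virial theorem is thus
\be
\epsilon_{\rm vir}=\frac{K+3P}{W}.
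\ee
The ground state has $E\le0$, since the uniform field $\phi_0$ has $E=0$. Using (\ref{star}) and (\ref{CS}),
\be
K+P\le\int\delta\rho\,\chi\le bM_s+\theta_sP+2q\sqrt{2KW}.
\ee
The last term is at most $\frac23K+3q^2W$, and we obtain
\be
(1-\theta_s)\,\epsilon_{\rm vir}\le9q^2+\frac{3bM_s}{W}.
\label{virial}
\ee
No masses appear in this bound. A uniform sphere of radius $R$ and density contrast $\delta$ has $W/M_s=\frac3{10}\Omega_{m0}\delta H_0^2R^2$. With our previous numbers and $\beta_0\gg q$, this gives
\be
\epsilon_{\rm vir}\lesssim10^{-4}+\frac{2\beta_0^2}{\delta}\Big(\frac{17\,h^{-1}{\rm Mpc}}{R}\Big)^2 .
\ee
{\it However light the fields of a screened convex model are, their force is suppressed in every overdensity with $W/M_s\gg\Phi_G$ and $\theta_s\ll1$.} In particular, the long range linear response of the two field example saturates at finite amplitude.

This result does not need tracking if the field space is flat and $\Ve$ is convex for all $\rho\ge\rho_0$. The quasi-static approximation then replaces $\ddot\phi+3H\dot\phi$ by its background value $J$, which amounts to $V\to V+J\cdot\phi$. This shift preserves convexity and makes the actual background an absolute minimum. The derivations of (\ref{star}) and (\ref{virial}) are unchanged.

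\section{Conclusion}

With several fields, the restriction $m_0\gtrsim10^3H_0$ becomes the inequality (\ref{main}) on the mass matrix, and for convex models this inequality is essentially optimal. A light and weakly coupled partner can lengthen the range $L$, but by no more than about $q/\mu$. With screening of solar system strength and adiabatic tracking, the range remains a few Mpc. Persistent screening also excludes self-acceleration without any assumption of tracking.

Some possibilities are not covered. Like its single field predecessor, (\ref{main}) constrains an average over time, so a brief episode with a longer range is allowed. The non-linear bound (\ref{virial}) concerns overdensities and says nothing about voids. Non-convex models which screen only at the present epoch, and couplings which distinguish dark matter from baryons, also escape the argument. These are natural places to look for screened multi-field models with effects on large scales.

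\end{document}
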